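\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Buchsbaum schemes under Gorenstein liaison]
{A Lazarsfeld-Rao theorem for Buchsbaum schemes in every codimension}
\author{Claude}
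\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structure theorem of Lazarsfeld-Rao type for Gorenstein liaison of
arithmetically Buchsbaum subschemes of projective space, in every dimension and
codimension. Any two such schemes with the same cohomology are joined by
deformations with constant cohomology. Above an explicit shift of the deficiency
modules, which is best possible, each of them deforms to an iterated basic double
G-link. In particular, every curve in $\PP^n$ with Rao module $k$ deforms to a curve
obtained from a minimal one by ascending Gorenstein biliaisons. We also find sharp
upper bounds for the graded Betti numbers of these schemes.
\end{abstract}

\maketitle

\section{Introduction}

In codimension two, an even liaison class in $\PP^n$ that is not arithmetically
Cohen-Macaulay (ACM) can be rebuilt from any one of its minimal elements. This is the
Lazarsfeld-Rao property (\cite{BBM}, \cite{MP}). It may be split into two statements:

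\begin{enumerate}
\item Two members of the class with the same cohomology are joined by a deformation
with constant cohomology.

\item After such a deformation, every member is obtained from a minimal one by a
sequence of basic double links.
\end{enumerate}

Hartshorne, Migliore and Nagel \cite{HMN} looked for a structure of this kind for
Gorenstein liaison. They worked in codimension two on an arithmetically Gorenstein
variety, and already on a singular quadric threefold they found non-minimal curves
with Rao module $k$ that have no descending Gorenstein biliaison. The problem in its
original form concerns subschemes of $\PP^n$ of higher codimension. There, even a
plausible formulation has been missing (see the discussion in \cite{MN-notes}).

Two facts restrict what can be true. First, deformations cannot be avoided: a general
set of at least 56 points in $\PP^3$ has no strictly descending Gorenstein liaison or
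biliaison \cite{HSS}. Second, the minimal elements do not form a single family: in
$\PP^4$ there are curves of every degree $\geq 2$ whose Rao module is $k$ in the
leftmost possible degree \cite[Proposition 4.1]{SEG}. So we ask the following.

\medskip

\noindent {\bf Question 1}: Are two subschemes of $\PP^n$ with the same Hilbert
function and the same deficiency modules joined by deformations that preserve these data?

\medskip

\noindent {\bf Question 2}: If such deformations are allowed, how far can one descend
by Gorenstein biliaisons?

\medskip

For ACM schemes, Pardue's work \cite{Pardue} gives an affirmative answer to Question 1,
and Migliore and Nagel \cite{MN-monomial} showed that each of them deforms to a scheme
built from a complete intersection by basic double G-links. The next case is that of
arithmetically Buchsbaum schemes. In codimension two these were analyzed by Bolondi and
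Migliore \cite{BM} and by Chang \cite{Chang}. In higher codimension we know of no
general answer to either question, even for the curves in $\PP^4$ with Rao module $k$
that Hartshorne took as a test case in \cite[\S 4]{SEG}.

We answer both questions for all arithmetically Buchsbaum schemes. Let $k$ be an
algebraically closed field of any characteristic. Let $V \subset \PP^n$ have dimension
$d-1 \geq 1$ and codimension $c \geq 2$, and write $M^i(V) = H^i_*(\cI_V)$,
$1 \leq i \leq d-1$, for its deficiency modules. If $V$ is arithmetically Buchsbaum,
these are annihilated by all linear forms, so they are just graded vector spaces of finite
dimension. If $V$ is not ACM, put
\[
b(V) = \sum_{i=1}^{d-1} \binom{d}{i} \dim_k M^i(V), \qquad
s(V) = \min \{ t+i \mid M^i(V)_t \neq 0 \}.
\]
The number $b(V)$ is constant on an even Gorenstein liaison class, and $s(V)$ records
the shift.

We call two arithmetically Buchsbaum subschemes of $\PP^n$ {\em deformation equivalent}
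if they are joined by a finite chain of flat families, each over an open subset of
$\bA^1$, whose members are all arithmetically Buchsbaum with the same Hilbert function
and the same deficiency modules. Our main results are these.

\begin{itemize}
\item Two arithmetically Buchsbaum subschemes of $\PP^n$ with the same Hilbert function
and the same deficiency modules are deformation equivalent (Theorem \ref{thm-conn}).

\item If $r = s(V) - b(V) + 1$ is positive, then $V$ is deformation equivalent to a
scheme obtained by $r$ basic double G-links from a scheme $V_0$ with
$s(V_0) = b(V) - 1$ (Theorem \ref{thm-LR}). This bound is sharp in every codimension and
for every choice of deficiency modules (Proposition \ref{prop-sharp}).
\end{itemize}

In section 2 we construct Buchsbaum schemes, called models, from Artinian ideals in $c$
variables. In section 3 we show that every arithmetically Buchsbaum scheme degenerates
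to a model without change of cohomology. This is the central step. It gives the answer to
Question 1 and the bounds on Betti numbers. In section 4 we describe basic double G-links
between models. In section 5 we answer Question 2.


\section{Models of Buchsbaum schemes}

Write the homogeneous coordinate ring of $\PP^n$ as
\[
R = P \otimes_k A, \qquad P = k[x_1,\ldots,x_c], \qquad A = k[y_1,\ldots,y_d],
\]
and let $\fm \subset R$ and $\fn \subset P$ be the irrelevant maximal ideals. Then
$M^i(V) = H^i_\fm(R/I_V)$. The scheme $V$ is {\em arithmetically Buchsbaum} if
$T = (R/I_V)_\fm$ is a Buchsbaum ring, that is, if every system of parameters
$z_1,\ldots,z_d$ of $T$ satisfies
\begin{equation} \label{eq-weak}
\fm \cdot \big( (z_1,\ldots,z_{i-1})T : z_i \big) \subset (z_1,\ldots,z_{i-1})T
\qquad (1 \leq i \leq d).
\end{equation}
Buchsbaum modules are defined in the same way. We will use the criterion of
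St\"uckrad and Vogel \cite[Chapter I, \S 2]{SV}: a module $N$ is Buchsbaum if the
canonical maps $\Ext^i_R(k,N) \to H^i_\fm(N)$ are surjective for all $i < \dim N$.

For $1 \leq i \leq d-1$, let
\[
G_i = \coker \Big( \textstyle\bigwedge^{i+1} k^d \otimes A(-1) \to
\bigwedge^i k^d \otimes A \Big),
\]
where the map is the Koszul differential on $y_1,\ldots,y_d$. The module $G_i$ has
$\binom{d}{i}$ generators, all of degree 0, and $G_i(-i)$ is the $i$-th syzygy of $k$
over $A$. In cohomological degrees less than $d$, its only non-zero local cohomology
module is the $i$-th, which is $k(i)$.

Given finite-dimensional graded vector spaces $M^1,\ldots,M^{d-1}$, set
\begin{equation} \label{eq-K}
K = \bigoplus_{i,t} M^i_t \otimes_k G_i(-t-i).
\end{equation}
We regard $K$ as an $R$-module annihilated by $\fn$. Then $H^0_\fm(K) = 0$ and
$H^i_\fm(K) \cong M^i$ for $1 \leq i \leq d-1$. Let $E \subset K$ be the graded vector
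space spanned by the generators of the summands in \eqref{eq-K}, and let
$\mu : E \otimes A \to K$ be the multiplication map. If the $M^i$ are the deficiency
modules of a non-ACM scheme $V$, then $\dim E = b(V) \geq 2$, and $s(V)$ is the least
degree in $E$.

\begin{definition} \label{def-model}
A {\em model} for $K$ is a pair $(J,\lambda)$, where $J \subset P$ is a proper
homogeneous ideal of finite colength and $\lambda : J \to E$ is a surjective
degree-preserving linear map that vanishes on $\fn J$. We denote by $I(J,\lambda)$ the
kernel of the $R$-linear surjection
\[
JR = J \otimes A \xrightarrow{\ \lambda \otimes 1\ } E \otimes A
\xrightarrow{\ \mu\ } K,
\]
and by $V(J,\lambda)$ the subscheme of $\PP^n$ that it defines.
\end{definition}

The use of syzygies of $k$ as a nilpotent ideal goes back to Goto's construction of
Buchsbaum rings with prescribed local cohomology \cite{Goto80}.

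\begin{lemma} \label{lem-model}
The ideal $I = I(J,\lambda)$ is saturated. The scheme $V(J,\lambda)$ is arithmetically
Buchsbaum of dimension $d-1$, with deficiency modules $M^1,\ldots,M^{d-1}$. The Hilbert
series of its coordinate ring is
\begin{equation} \label{eq-hilb}
H_{R/I}(z) = H_K(z) + \frac{H_{P/J}(z)}{(1-z)^d}.
\end{equation}
\end{lemma}

\begin{proof}
There is an exact sequence
\begin{equation} \label{eq-seq}
0 \to K \to R/I \to (P/J) \otimes A \to 0,
\end{equation}
whose last term is Cohen-Macaulay of dimension $d$. This gives \eqref{eq-hilb}, and it
shows that $H^i_\fm(K) \to H^i_\fm(R/I)$ is bijective for $i < d$. In particular $I$ is
saturated.

Since $G_i$ has depth $i$, the module $\Ext^i_R(k,G_i)$ maps onto the socle of
$H^i_\fm(G_i)$, which is all of $H^i_\fm(G_i)$. Hence $\Ext^i_R(k,K) \to H^i_\fm(K)$ is
surjective for $i<d$. By naturality the same holds for $R/I$, and the criterion of
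St\"uckrad and Vogel applies.
\end{proof}

\begin{remark} \label{rem-family}
The construction works in families. Let $U \subset \bA^1$ be open, and let
$\cJ \subset P \otimes k[U]$ be a homogeneous ideal whose quotient is non-zero, finite
and flat over $k[U]$. Let $\lambda : \cJ \to E \otimes k[U]$ be a graded $k[U]$-linear
surjection that vanishes on $\fn \cJ$. In the analogue of \eqref{eq-seq} both outer terms
are flat over $k[U]$. So the middle term is flat, the sequence commutes with passage to
fibers, and the schemes $V(\cJ_u,\lambda_u)$ form a flat family. By Lemma \ref{lem-model}
they are deformation equivalent.
\end{remark}


\section{Deformations with constant cohomology}

The following result answers Question 1.

\begin{theorem} \label{thm-conn}
Let $V, V' \subset \PP^n$ be arithmetically Buchsbaum subschemes with the same Hilbert
function, such that $M^i(V) \cong M^i(V')$ as graded modules for $1 \leq i \leq d-1$.
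Then $V$ and $V'$ are deformation equivalent.
\end{theorem}

Passing to an initial ideal of $I_V$ usually increases the cohomology. Instead, we keep
$R/I_V$ fixed as a module over a Noether normalization and degenerate only the action of
the other variables. For this we use Goto's structure theorem
(\cite[Theorem 1.1]{Goto87}; see also \cite[\S 3]{EG}): a graded Buchsbaum $A$-module of
dimension $d$ is a direct sum of twists of syzygy modules of $k$.

\begin{proposition} \label{prop-degen}
Let $V$ be arithmetically Buchsbaum, and assume that $y_1,\ldots,y_d$ is a system of
parameters of $R/I_V$. Let $K$ be the module \eqref{eq-K} formed from the deficiency
modules of $V$. Then there is a flat family of graded rings $R/I_u$, $u \in \bA^1$, such
that
\begin{itemize}
\item[(a)] $I_u = \{ f \in R \mid f(ux,y) \in I_V \}$ for $u \neq 0$;
\item[(b)] $I_0 = I(J,\lambda)$ for some model $(J,\lambda)$ for $K$.
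\end{itemize}
In particular, $V$ is deformation equivalent to $V(J,\lambda)$.
\end{proposition}

\begin{proof}
Put $T = R/I_V$. This is a Buchsbaum $A$-module of dimension $d$ and positive depth. By
Goto's theorem it is a direct sum of twists of $A, G_1,\ldots,G_{d-1}$. Comparing local
cohomology, we obtain a decomposition of graded $A$-modules
\[
T = K \oplus F, \qquad F \text{ free}.
\]
Fix a homogeneous basis of $F$. Let $T^{(j)}$ be the sum of those summands of $K$ and $F$
that are generated in degree $j$, and let $W_j$ be the degree $j$ part of $T^{(j)}$. The
space $W = \bigoplus W_j$ contains $E$ and the element $1$, and it maps isomorphically
onto $T/(y)T$.

We first check that
\begin{equation} \label{eq-socle}
\fn E \subset (y)T.
\end{equation}
Consider a summand of $K$ that is a twist of $G_i$. Its standard generators $e_\sigma$ are
indexed by the subsets $\sigma \subset \{1,\ldots,d\}$ with $i$ elements. Since $i<d$, we
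can choose $l \notin \sigma$. The Koszul relation indexed by $\sigma \cup \{l\}$ shows that
$y_l e_\sigma \in (y_m : m \neq l)T$. Now \eqref{eq-weak}, with $y_l$ as the last
parameter, gives $\fm e_\sigma \subset (y)T$. This proves \eqref{eq-socle}.

Next we construct the family. Multiplication by $x_l$ is $A$-linear, and it sends $W_j$
into the degree $j+1$ part of $T$. Hence it maps $T^{(j)}$ into
$\bigoplus_{m \leq j+1} T^{(m)}$, and we may write it as a finite sum of $A$-linear maps of
degree one,
\[
x_l = \sum_{e \geq 0} x_l^{[e]}, \qquad x_l^{[e]} \big( T^{(j)} \big) \subset T^{(j+1-e)}.
\]
For $e \geq 1$ the image of $x_l^{[e]}$ lies in $(y)T$, because $T^{(j+1-e)}$ is generated
in degree less than $j+1$. Define
\[
x_l(u) = \sum_{e \geq 0} u^e x_l^{[e]}.
\]
For $u \neq 0$, let $\varphi_u$ be the $A$-linear automorphism of $T$ that is
multiplication by $u^j$ on $T^{(j)}$. Then
\begin{equation} \label{eq-conj}
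x_l(u) = u \, \varphi_u^{-1} \circ x_l \circ \varphi_u .
\end{equation}
So the operators $x_1(u),\ldots,x_c(u)$ commute for $u \neq 0$, and therefore identically
in $u$. They make $T \otimes k[u]$ into a graded $R[u]$-module that is flat over $k[u]$.
Modulo $(y)$, the operator $x_l(u)$ agrees with $x_l$. By the graded Nakayama lemma, the
module $T \otimes k[u]$ is thus generated by $1$. It is therefore a quotient ring of
$R[u]$, and we let $R/I_u$ be its fiber at $u$. Statement (a) follows from \eqref{eq-conj}
and $\varphi_u(1) = 1$.

It remains to identify $R/I_0$. This is $T$ with $x_l$ acting as $x_l^{[0]}$. Since
$x_l^{[0]} W_j \subset W_{j+1}$, the space $W$ is a $P$-submodule of $R/I_0$. It is
isomorphic to $T/(y)T$, so it is generated by $1$. By \eqref{eq-socle}, its subspace $E$ is
annihilated by $\fn$. Using this action of $P$, put
\[
J = \{ f \in P \mid f \cdot 1 \in E \}, \qquad \lambda(f) = f \cdot 1 .
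\]
Each $G_i$ has at least two generators and $\dim W_0 = 1$, so $1 \notin E$ and $J$ is proper.
Thus $(J,\lambda)$ is a model for $K$, and $P/J \cong W/E \cong F/(y)F$. The restriction of
$R \to R/I_0$ to $JR$ is $\mu \circ (\lambda \otimes 1)$, so $I(J,\lambda) \subset I_0$. By
\eqref{eq-hilb}, the quotients of $R$ by these two ideals both have the Hilbert function of
$K \oplus F$. This proves (b). The last assertion follows from Lemma \ref{lem-model}.
\end{proof}

\begin{remark}
The inclusion \eqref{eq-socle} is a form of the theorem of Novik and Swartz \cite{NS} on the
socle of an Artinian reduction of a Buchsbaum module.
\end{remark}

To compare different models we use Pardue's algorithm. Choose linear forms
$L_{i,j} \in P$, for $1 \leq i \leq c$ and $j \geq 1$, such that
$L_{1,j_1},\ldots,L_{c,j_c}$ are independent for all $j_1,\ldots,j_c$. The corresponding
{\em distraction} is the linear automorphism of $P$ given by
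\[
x_1^{a_1} \cdots x_c^{a_c} \mapsto \prod_{i=1}^c \prod_{j=1}^{a_i} L_{i,j}.
\]
It takes each monomial ideal to an ideal with the same graded Betti numbers
(\cite{Pardue}, \cite{BCR}). Pardue shows that any homogeneous ideal of $P$ can be turned
into the lexsegment ideal with the same Hilbert function by finitely many operations of three
kinds: a linear change of coordinates, passage to an initial ideal, and distraction of a
monomial ideal (see \cite[Proposition 30 and the proof of Theorem 31]{Pardue}).

\begin{lemma} \label{lem-lex}
Let $(J,\lambda)$ be a model for $K$, and let $J^{\rm lex}$ be the lexsegment ideal with the
same Hilbert function as $J$. Then there is a model $(J^{\rm lex},\lambda')$ for $K$, and for
every such $\lambda'$ the schemes $V(J,\lambda)$ and $V(J^{\rm lex},\lambda')$ are deformation
equivalent.
\end{lemma}

\begin{proof}
For a fixed ideal, the surjections $\lambda$ form an open subset of a vector space. Any two of
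them lie on an open subset of a line, so by Remark \ref{rem-family} the choice of $\lambda$
does not matter. It now suffices to treat an ideal $J_1$ obtained from $J$ by one of Pardue's
three operations.

In each case $J$ and $J_1$ are fibers of a flat family $\cJ$ over an open set
$U \subset \bA^1$, whose general fiber has the graded Betti numbers of $J$. For a change of
coordinates $g$, use $(1-u)\,{\rm id} + ug$. For an initial ideal, use the Gr\"obner
degeneration. For a distraction, use the linear forms $(1-u)x_i + uL_{i,j}$. Only finitely many
of these matter, since $J$ has finite colength, so they define a distraction for all $u$ in an
open set containing $0$ and $1$.

The general fiber of $\cJ$ has at least $\dim E_j$ minimal generators of degree $j$. Hence the
finitely generated $k[U]$-module $(\cJ/\fn\cJ)_j$ has rank at least $\dim E_j$. As $k[U]$ is a
principal ideal domain, this module maps onto $E_j \otimes k[U]$. Remark \ref{rem-family} then
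gives a family of models in which both $J$ and $J_1$ occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conn}]
Choose coordinates such that $y_1,\ldots,y_d$ is a system of parameters for both schemes. By
Proposition \ref{prop-degen}, each of them is deformation equivalent to the scheme of a model for
the same module $K$. By \eqref{eq-hilb}, the two ideals of $P$ that occur have the same Hilbert
function. Now apply Lemma \ref{lem-lex}.
\end{proof}

The degeneration also extends to Buchsbaum schemes the theorem of Bigatti, Hulett and Pardue
\cite[Theorem 31]{Pardue}, which says that the lexsegment ideal has the largest graded Betti numbers
for its Hilbert function.

\begin{corollary} \label{cor-betti}
Let $V$ be arithmetically Buchsbaum, let $K$, $E$ and $\mu$ be formed from its deficiency modules,
and put $L = \ker \mu$. Let $Q \subset P$ be the lexsegment ideal with
\[
H_{P/Q}(z) = (1-z)^d \big( H_{R/I_V}(z) - H_K(z) \big) + H_E(z).
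\]
Then, for all $i$ and $j$,
\[
\beta^R_{i,j}(I_V) \leq \beta^P_{i,j}(Q) + \beta^R_{i,j}(L).
\]
All these bounds are attained by a single arithmetically Buchsbaum scheme with the same Hilbert
function and deficiency modules as $V$.
\end{corollary}

\begin{proof}
For any model $(J,\lambda)$, the subspace $J' = \ker \lambda$ is an ideal, and there is an exact
sequence of $R$-modules
\[
0 \to J'R \to I(J,\lambda) \to L \to 0.
\]
This sequence is also graded by the degree in the $y$-variables, with $E$ in $y$-degree $0$. The
modules $\Tor^R_i(J'R,k)$ lie in $y$-degree $0$, while the modules $\Tor^R_i(L,k)$ lie in positive
$y$-degrees. So the connecting maps vanish, and
\[
\beta^R_{i,j}(I(J,\lambda)) = \beta^P_{i,j}(J') + \beta^R_{i,j}(L).
\]
Take the model of Proposition \ref{prop-degen}. By \eqref{eq-hilb}, the ring $P/J'$ has the Hilbert
series prescribed for $P/Q$, so $Q$ exists. The inequality follows from semicontinuity of Betti numbers
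and the theorem just quoted.

By Macaulay's theorem, $(\fn J^{\rm lex})_j$ is a lexsegment of dimension at most
$\dim (\fn J)_j \leq \dim J'_j$. Thus $\fn J^{\rm lex} \subset Q \subset J^{\rm lex}$, and
$J^{\rm lex} \to J^{\rm lex}/Q \cong E$ is a model that attains the bounds.
\end{proof}


\section{Basic double links of monomial models}

Let $S \subset \PP^n$ be a generically Gorenstein ACM scheme of codimension $c-1$ that contains $V$,
and let $\ell$ be a linear form that is a non-zerodivisor on $R/I_S$. The scheme with ideal
$I_S + \ell \cdot I_V$ is called a {\em basic double G-link} of $V$ on $S$. It is an ascending
elementary Gorenstein biliaison of height one, and it is G-linked to $V$ in two steps (\cite{KMMNP},
\cite[Theorem 3.1]{GDB}). From now on we assume that $K \neq 0$.

\begin{definition}
A model $(J,\lambda)$ is {\em monomial} if $J$ is a monomial ideal, and $\lambda$ maps certain minimal
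monomial generators of $J$ bijectively to a basis of $E$ and vanishes on all other monomials of $J$.
These generators are called the {\em marks}.
\end{definition}

We need the schemes $S$ to be generically Gorenstein. To arrange this, we use Hartshorne's lifting of
monomial ideals \cite{Conn}, as Migliore and Nagel did in the ACM case \cite{MN-monomial}. Fix distinct
elements $\alpha_0,\alpha_1,\ldots$ of $k$, and define a linear automorphism $D$ of $P$ by
\[
D(x_1^{a_1} \cdots x_c^{a_c}) = x_1^{a_1} \prod_{i=2}^c \prod_{j=0}^{a_i-1} (x_i - \alpha_j x_1).
\]
For a monomial $m = x_1^{a_1} \cdots x_c^{a_c}$ and $i \geq 2$ we have
\[
x_1 D(m) = D(x_1 m), \qquad x_i D(m) = D(x_i m) + \alpha_{a_i} D(x_1 m).
\]
So if $\fb$ is a monomial ideal, then $D(\fb)$ is an ideal and $\fn D(\fb) = D(\fn \fb)$. Hence a monomial
model $(J,\lambda)$ gives another model $(D(J), \lambda D^{-1})$ with the same Hilbert function. We write
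$V^D(J,\lambda)$ for its scheme.

Call an ideal $\fa \subset P$ {\em transverse} if it is proper, is generated by monomials in
$x_2,\ldots,x_c$, and contains a power of each of these variables.

\begin{lemma} \label{lem-link}
Let $(J,\lambda)$ be a monomial model for $K$.
\begin{itemize}
\item[(a)] Let $\fa \subset J$ be a transverse ideal that contains no mark. Then $J^+ = \fa + x_1 J$,
with the marks of $J$ multiplied by $x_1$, is a monomial model $(J^+,\lambda^+)$ for $K(-1)$. The scheme
$V^D(J^+,\lambda^+)$ is a basic double G-link of $V^D(J,\lambda)$ on a reduced union of linear spaces.

\item[(b)] If all marks of $J$ are divisible by $x_1$, then $J : x_1$, with the marks divided by $x_1$, is
a monomial model for $K(1)$. The model $(J,\lambda)$ arises from it by the construction in {\rm (a)}.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $p$ is a mark, then $x_1 p$ lies neither in $\fa$ nor in $x_1 \fn J$. So it is a minimal generator of
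$J^+$. We obtain a monomial model with $\lambda^+(\fa) = 0$ and $\lambda^+(x_1 f) = \lambda(f)$ for
$f \in J$.

Since $D$ commutes with $x_1$, this variable is a non-zerodivisor on $P/D(\fa)$. That ring is therefore
Cohen-Macaulay of dimension one, and its multiplicity is the number of monomials
$x_2^{a_2} \cdots x_c^{a_c}$ outside $\fa$. For each such monomial, $D(\fa)$ vanishes at the point
$(1 : \alpha_{a_2} : \cdots : \alpha_{a_c})$. These points are distinct, so $D(\fa)$ is their homogeneous
ideal. Thus $I_S = D(\fa)R$ defines a reduced ACM union $S$ of linear spaces of codimension $c-1$.

Let $\pi : D(J)R \to K$ and $\pi^+ : D(J^+)R \to K(-1)$ be the surjections of Definition \ref{def-model}.
We have $D(J^+)R = I_S + x_1 D(J)R$. Both maps vanish on $I_S$, and $\pi^+(x_1 f) = \pi(f)$ for
$f \in D(J)R$. Hence $I_S \subset \ker \pi$ and
\[
\ker \pi^+ = I_S + x_1 \ker \pi ,
\]
as required.

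(b) Let $\fa$ be generated by the monomials of $J$ that do not involve $x_1$. It is transverse, and
$J = \fa + x_1 (J : x_1)$. If $p$ is a mark, then $p/x_1$ is a minimal generator of $J : x_1$. It does not
lie in $J$, so it does not lie in $\fa$. Finally, $J : x_1$ is proper because there are at least two marks.
\end{proof}

A first consequence is that Rao's classification by deficiency modules holds for Buchsbaum schemes up to
deformation.

\begin{corollary} \label{cor-rao}
Let $V, V' \subset \PP^n$ be non-ACM arithmetically Buchsbaum schemes of the same dimension. Their deficiency
modules agree up to a common shift if and only if one can pass from $V$ to $V'$ by deformation equivalences,
basic double G-links and their inverses.
\end{corollary}

\begin{proof}
These operations preserve the modules up to a common shift. For the converse, Proposition \ref{prop-degen},
Lemma \ref{lem-lex} and Theorem \ref{thm-conn} allow us to assume that $V = V^D(J,\lambda)$ and
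$V' = V^D(J',\lambda')$ for two monomial models.

Let $\fa_e = (x_2,\ldots,x_c)^e$. Let $\fa_e'$ be generated by $\fa_{e+1}$ and by all monomials of degree $e$
in $x_2,\ldots,x_c$ other than $x_2^e$. Choose $e_0$ such that $\fa_{e_0}$ lies in $J \cap J'$ and contains no
mark. We can apply Lemma \ref{lem-link}(a) with $\fa_{e_0}$ to either model as often as we like, and this
property of $e_0$ persists. So we may assume that $s(V) = s(V') = s$.

Consider the Laurent polynomial $g = z^{-s}(H_{P/J} - H_{P/J'})$. In Lemma \ref{lem-link}(a) we have
$H_{P/J^+} = z H_{P/J} + H_{P/(\fa,x_1)}$. Hence linking both models with $\fa_{e_0}$ raises $s$ by one and
leaves $g$ unchanged. Given an integer $a$, we may therefore arrange that $e = a+s+1 \geq e_0$. Linking one model
with $\fa_e$ and the other with $\fa_e'$ then changes $g$ by $\pm z^a$, with the sign at our disposal. We replace
$e_0$ by $e+1$ and repeat until $g = 0$. At that point the two schemes have the same Hilbert function by
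\eqref{eq-hilb}, and Theorem \ref{thm-conn} applies.
\end{proof}


\section{A Lazarsfeld-Rao-type structure}

We now turn to Question 2.

\begin{theorem} \label{thm-LR}
Let $V \subset \PP^n$ be arithmetically Buchsbaum and not ACM, and assume that $r = s(V) - b(V) + 1 \geq 0$.
Then there are arithmetically Buchsbaum subschemes $V_0, V_1, \ldots, V_r$ of $\PP^n$ such that
\begin{itemize}
\item[(a)] $s(V_0) = b(V) - 1$;
\item[(b)] for $1 \leq i \leq r$, the scheme $V_i$ is a basic double G-link of $V_{i-1}$ on a reduced ACM union
of linear spaces;
\item[(c)] $V_r$ is deformation equivalent to $V$.
\end{itemize}
\end{theorem}

By Lemma \ref{lem-link}(b), we need a monomial model whose marks are all divisible by $x_1^r$. The lexsegment
ideal need not provide one, but its generators can be rearranged.

\begin{lemma} \label{lem-factor}
Let $J$ be a lexsegment ideal of finite colength in a polynomial ring $P$ in $c \geq 1$ variables; we allow
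$J = P$. Let $b \geq 1$ and $r \geq 0$. Assume that $J$ has $b$ distinct minimal monomial generators whose degrees
$j_1,\ldots,j_b$ are all at least $b-1+r$. Then, for any variable $x$, there is a monomial ideal $J^*$ with the
same Hilbert function as $J$ that has $b$ distinct minimal monomial generators of degrees $j_1,\ldots,j_b$, all
divisible by $x^r$.
\end{lemma}

\begin{proof}
We may permute the variables in $J^*$, so it suffices to find one variable $x$ that works. We use induction on
$c$ and, for fixed $c$, on the colength of $J$. There is nothing to prove if $r=0$. So let $r \geq 1$; then $J$ is
proper. If $c=1$, then $b=1$ and $J = (x_1^{j_1})$ with $j_1 \geq r$.

Let $c \geq 2$. Put $J_0 = J \cap k[x_2,\ldots,x_c]$ and $J_1 = J : x_1$. Both are lexsegment ideals of finite
colength, and $J_1$ has smaller colength than $J$. Let $e \geq 1$ be the initial degree of $J_0$. Since $J$ is a
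lexsegment ideal, it contains $x_1 P_{e-1}$, so $\fn^{e-1} \subset J_1$.

Let $J_0^* \subset k[x_2,\ldots,x_c]$ and $J_1^* \subset P$ be {\em any} monomial ideals with the Hilbert functions
of $J_0$ and $J_1$. Then $J_0^* P \subset \fn^e$ and $\fn^{e-1} \subset J_1^*$. It follows that the vector space
\[
J^* = J_0^* \oplus x_1 J_1^*
\]
is an ideal with the Hilbert function of $J$. The minimal generators of $J_1^*$ have degree less than $e$, so none of
them lies in $J_0^* P$. Hence the minimal monomial generators of $J^*$ are those of $J_0^*$, together with $x_1$ times
those of $J_1^*$. This description applies in particular to $J$ itself.

Suppose that $b_0$ of the given generators come from $J_0$ and $b_1$ come from $J_1$. The corresponding generators of
$J_1$ have degree at least $b-2+r$. There are three cases.

\begin{itemize}
\item[\underline{Case 1}:] $b_1 = 0$. By induction, choose $J_0^*$ with the required generators divisible by $x_2^r$,
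and take $J_1^* = J_1$.

\item[\underline{Case 2}:] $b_0 = 0$. By induction, applied with $r-1$ in place of $r$, choose $J_1^*$ with the required
generators divisible by $x_1^{r-1}$, and take $J_0^* = J_0$. The resulting generators of $J^*$ are divisible by $x_1^r$.

\item[\underline{Case 3}:] $b_0, b_1 \geq 1$. Then $b-2+r \geq b_1-1+r$, so the induction hypothesis applies to both
$J_0$ and $J_1$ with the same $r$. Choose both $J_0^*$ and $J_1^*$ with the required generators divisible by $x_2^r$.
\end{itemize}

In each case $J^*$ has the stated property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-LR}]
Let $K$ be formed from the deficiency modules of $V$, and put $b = b(V)$. By Proposition \ref{prop-degen} and Lemma
\ref{lem-lex}, there is a model for $K$ whose ideal is a lexsegment ideal and whose scheme has the Hilbert function of
$V$. This ideal has $b$ minimal monomial generators whose degrees are those of a homogeneous basis of $E$. All these
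degrees are at least $s(V) = b-1+r$.

By Lemma \ref{lem-factor}, there is a monomial model $(J^*,\lambda^*)$ for $K$, with the same Hilbert function, whose
marks are divisible by $x_1^r$. For $0 \leq i \leq r$, consider the ideal $J^* : x_1^{r-i}$ with the marks divided by
$x_1^{r-i}$. By Lemma \ref{lem-link}(b), it is a monomial model for $K(r-i)$. Let $V_i$ be the corresponding scheme $V^D$.
Then (a) follows from Lemma \ref{lem-model}, (b) from Lemma \ref{lem-link}, and (c) from Theorem \ref{thm-conn}.
\end{proof}

The value $b(V)-1$ cannot be lowered, whatever the codimension and the modules may be.

\begin{proposition} \label{prop-sharp}
Let $c, d \geq 2$, and let $M^1,\ldots,M^{d-1}$ be finite-dimensional graded vector spaces, not all zero. There is an
arithmetically Buchsbaum scheme $V$ of codimension $c$, with these deficiency modules up to a common shift and with
$s(V) = b(V)-1$, such that no scheme deformation equivalent to $V$ admits a strictly descending elementary Gorenstein
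biliaison.
\end{proposition}

\begin{proof}
Put $b = \dim E$, and shift the modules so that the degrees of a basis of $E$ are $b-1 = j_1 \leq \cdots \leq j_b$. Let $J$
be generated by $x_3,\ldots,x_c$ and the monomials
\[
x_1^{b-i} x_2^{j_i-b+i}, \qquad 1 \leq i \leq b.
\]
The exponent of $x_1$ decreases strictly to $0$, and that of $x_2$ increases strictly from $0$. So $J$ has finite colength,
and these monomials are minimal generators. Take them as marks and let $V = V(J,\lambda)$. Then $I_V$ contains
$x_3,\ldots,x_c$.

Let $V'$ be deformation equivalent to $V$. Its ideal also contains $c-2$ independent linear forms. Suppose that $V'$ descends
to a scheme $Z$ on an ACM scheme $S$ of codimension $c-1$. This means that
\[
I_{V'}/I_S \cong (I_Z/I_S)(-h) \qquad \text{with } h \geq 1.
\]
Even Gorenstein liaison preserves the Buchsbaum property \cite{Schenzel}. So $Z$ is arithmetically Buchsbaum, with $b(Z) = b$
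and $s(Z) = b-1-h$. The right-hand side above is zero in degree one. Hence $I_S$, and therefore $I_Z$, contains the $c-2$ linear
forms. Thus $Z$ has codimension two in a linear space.

Apply Proposition \ref{prop-degen} in that linear space. It gives an ideal of finite colength in two variables with at least $b$
minimal generators, one of which has degree $s(Z) \leq b-2$. But an ideal of initial degree $a$ in two variables has at most $a+1$
minimal generators, by the Hilbert-Burch theorem. This is a contradiction.
\end{proof}

The proof also shows that $b-1$ is the least value of $s$ in codimension two. So for $c=2$ the scheme $V_0$ is minimal, and
Theorem \ref{thm-LR} gives back statement (2) of the introduction for Buchsbaum classes. In higher codimension it says that one can
always descend to the shift that is minimal in codimension two.

\medskip

\noindent
{\bf Curves with Rao module $k$}
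\smallskip

A curve is arithmetically Buchsbaum exactly when $\fm$ annihilates its Rao module. If that module is $k$ in degree $h$, then $b=2$ and
$s = h+1$. One has $h \geq 0$, and the curves with $h=0$ are the minimal ones \cite[\S 4]{SEG}. Theorem \ref{thm-LR} now reads as follows.

\begin{corollary} \label{cor-k}
Let $C \subset \PP^n$ be a curve whose Rao module is $k$ in degree $h$. Then $C$ is deformation equivalent to a curve obtained from a minimal
curve by $h$ basic double G-links.
\end{corollary}

\begin{example}
Let $C$ be a smooth non-degenerate rational quintic in $\PP^4$. Its Rao module is $k$ in degree $1$. Curves of this kind give the obstruction
to descent on the singular quadric in \cite[\S 5]{HMN}. Here $c=3$, $d=2$ and $K \cong (y_1,y_2)(-1)$, and \eqref{eq-hilb} forces $J = \fn^2$.
We may take $x_1^2$ and $x_1x_2$ as marks. Then $J : x_1 = \fn$ has marks $x_1, x_2$, and $V_0$ is the double line of genus $-1$ with ideal
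\[
(x_3,\ x_1^2,\ x_1x_2,\ x_2^2,\ y_2x_1 - y_1x_2),
\]
where we have chosen $\alpha_0 = 0$. The transverse ideal is $(x_2,x_3)^2$, so $S$ is a union of three planes through a line. Thus $C$ is
deformation equivalent in $\PP^4$ to the sum of $V_0$ and a hyperplane section of $S$.
\end{example}


\section{Conclusion}

For arithmetically Buchsbaum subschemes of $\PP^n$, both parts of the Lazarsfeld-Rao property have counterparts in every codimension. The cohomology
determines the scheme up to deformation equivalence. Up to this equivalence, all schemes beyond the shift $s = b-1$ arise by basic double G-links.
Hence, in that range, any failure to descend can be removed by deforming the scheme.

These results fall short of a structure theorem for every Gorenstein liaison class in two respects. First, our deformations preserve the deficiency
modules and the Buchsbaum property, but we have not shown that they stay inside one even Gorenstein liaison class when $c \geq 3$. Second, the Buchsbaum
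hypothesis is essential to our method. The degeneration of Proposition \ref{prop-degen} rescales some of the coordinates, and a deficiency module with
non-trivial multiplication would in general change in the limit. We do not know whether a bound like that of Theorem \ref{thm-LR} holds for such modules.

\end{document}
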